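\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wi}{\widetilde}
\newcommand{\tv}{\mathrm{tv}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\artanh}{artanh}

\title{Cutoff for the convergence to quasi-stationarity in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the cutoff phenomenon for systems of $n$ interacting spins conditioned on survival, when the killing rate may be of order $n$. For any weak local perturbation of independent spin flips, reversible or not, cutoff holds from every initial configuration with a bounded window. For ferromagnetic killing rates of any strength on any weighted graph, the window is bounded in terms of the gap $\lambda_2-\lambda_1$ and of the weighted degree only. Under a homogeneity assumption, the worst-case transition is located in both settings at time $\ln(n)/(2\,\mathrm{gap})$. On the tori of any dimension, this formula is exact up to a bounded error for every ferromagnetic coupling below the critical one. No information on the first Dirichlet eigenvector is needed.
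\end{abstract}

{\small
\noindent\textbf{Keywords:} Quasi-stationary distribution, cutoff phenomenon, Doob transform, spectral gap, cumulants, correlation inequalities, quantum Ising model.

\smallskip
\noindent\textbf{MSC2020:} primary: 60J27, secondary: 60K35, 82B20, 47D08.}

\section{Introduction}

Place $n\geq3$ coins on a circle and turn each of them over at rate $1$, independently. Fix $J\in(0,1)$ and kill the whole system at rate $2J$ times the number of neighboring pairs showing different faces. Given survival up to time $t$, the law of the configuration approaches a quasi-stationary distribution. Let $d(t)$ be the total variation distance between the two, from the worst starting point. We will see in Section \ref{circle} that, with constants $c,C>0$ depending only on $J$,
\begin{equation}\label{coins}
d(t_n+s)\leq Ce^{-cs},\qquad d(t_n-s)\geq 1-Ce^{-cs},\qquad t_n:=\frac{\ln n}{4(1-J)},
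\end{equation}
for $s\geq0$ and $0\leq s\leq t_n$ respectively. So quasi-stationarity sets in abruptly at time $t_n$: there is a cutoff.

Diaconis and Miclo \cite{DM} began the quantitative study of such questions. They compare the conditioned process with its Doob transform, at the cost of the amplitude $\max\varphi/\min\varphi$ of the first Dirichlet eigenvector $\varphi$. For the coins this amplitude is exponential in $n$, and their bounds require a time of order $n$. This paper determines the true time, and proves cutoff, for two large classes of high-dimensional chains.

\medskip
Here is the setting. Let $\Lambda$ be a set of $n$ sites and $S:=\{-1,1\}^\Lambda$. The coordinate functions are denoted $\sigma_v$, and $x^v$ is the configuration $x$ flipped at $v$. Let $L$ be an irreducible Markov generator on $S$ and $V\geq0$ a killing rate. Put $Q_t:=\exp(t(L-V))$. The law at time $t$, starting from $x$ and conditioned on survival, is
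\[
\mu_t^x:=\frac{Q_t(x,\cdot)}{Q_t(x,S)} .
\]
It converges to the quasi-stationary distribution $\nu$. Let $\lambda_1,\lambda_2,\dots$ be the eigenvalues of $V-L$, ordered by increasing real parts, and set
\[
\gamma:=\Re\lambda_2-\lambda_1>0,\qquad d_x(t):=\|\mu_t^x-\nu\|_\tv,\qquad d(t):=\max_{x\in S}d_x(t).
\]
We use $\|\mu-\nu\|_\tv:=\max_{A\subset S}|\mu(A)-\nu(A)|$, which is half of the norm in \cite{DM}. Since $\mu^x_{t+s}$ is a mixture of the laws $\mu_t^y$, the function $d$ is non-increasing. The Euclidean norm on $\RR^\Lambda$ is written $|\cdot|$. Our reference generator is
\[
L_0f(x):=\sum_{v\in\Lambda}\bigl(f(x^v)-f(x)\bigr).
\]

The first result shows that cutoff is universal when the interaction is weak. Say that $L-V$ is a \emph{$(k,\delta)$-perturbation} if
\[
L-V=L_0+\sum_{B\subset\Lambda,\ 1\leq|B|\leq k}U_B,\qquad \max_{v}\sum_{B\ni v}\delta_B\leq\delta .
\]
Here $U_B$ is the tensor product of a matrix on $\{-1,1\}^B$ with the identity on the other coordinates, and $\delta_B$ is its operator norm for the supremum norm. This allows interacting flip rates, exchanges of spins and many-body killing rates of total size $\delta n$. No reversibility, monotonicity or geometry is assumed. Define
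\[
D^x_t:=\bigl(\mu_t^x[\sigma_v]-\nu[\sigma_v]\bigr)_{v\in\Lambda},\qquad T_x:=\inf\{t\geq0: |D_t^x|\leq1\}.
\]

\begin{theo}\label{weak}
For each $k$ there are $\delta_0>0$ and $C<\infty$ with the following property. If $L-V$ is a $(k,\delta)$-perturbation with $\delta\leq\delta_0$, then for every $x\in S$,
\[
d_x(T_x+s)\leq Ce^{-s}\quad(s\geq0),\qquad d_x(T_x-s)\geq1-Ce^{-2s}\quad(0\leq s\leq T_x),
\]
and $|T_x-\frac14\ln n|\leq C(1+\delta\ln n)$.
\end{theo}

For homogeneous systems, the worst-case time is given by the spectrum.

\begin{theo}\label{weakloc}
Assume in addition that $\Lambda$ is an abelian group and that $L-V$ commutes with translations. Then, for suitable $\delta_0$ and $C$ depending only on $k$,
\[
\Bigl|\max_{x\in S}T_x-\frac{\ln n}{2\gamma}\Bigr|\leq C .
\]
\end{theo}

We now drop the smallness assumption. The \emph{ferromagnetic model} is defined by
\begin{equation}\label{ferro}
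L=L_0,\qquad V(x)=\sum_{\{u,v\}}J_{uv}(1-x_ux_v),
\end{equation}
with arbitrary couplings $J_{uv}\geq0$. Up to an additive constant, $V-L$ is the Hamiltonian of the Ising model in a transverse field. The evolution of $\mu_t^x$ is also the Crow--Kimura mutation--selection equation with fitness $-V$, see \cite{BBW}.

Let $\eta$ be the uniform law on $S$ and $\varphi>0$ the first eigenvector, with $\eta[\varphi^2]=1$. The Doob transform jumps from $x$ to $x^v$ at rate $\varphi(x^v)/\varphi(x)$. It is reversible for $\pi:=\varphi^2\eta$ and has spectral gap $\gamma=\lambda_2-\lambda_1$. Let $\wi\mu^x_t$ be its law at time $t$, and $\wi d(t):=\max_x\|\wi\mu_t^x-\pi\|_\tv$. Writing $+$ and $-$ for the constant configurations, put
\[
m_t:=(\mu_t^+[\sigma_v])_{v\in\Lambda},\qquad T:=\inf\{t\geq1:|m_t|\leq1\},
\]
\[
\Delta:=\max_v\sum_uJ_{uv},\qquad\Theta:=\frac{18(1+\Delta)}{\gamma}.
\]

\begin{theo}\label{main}
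For every ferromagnetic model,
\[
d(T+s)\leq\Theta^3e^{-\gamma s}\quad(s\geq0),\qquad d(T-s)\geq1-\Theta^5e^{-2\gamma s}\quad(0\leq s\leq T).
\]
The same bounds hold for $\wi d$. Furthermore $\frac14\ln n\leq T\leq(\frac12\ln n+2\ln\Theta)/\gamma$.
\end{theo}

Thus bounded $\Delta$ and a gap bounded below imply cutoff with a bounded window, on any sequence of weighted graphs. The conditioned process and its Doob transform then mix at the same time up to $\cO(1)$, whatever the amplitude of $\varphi$.

\begin{theo}\label{loc}
If the couplings are invariant under a transitive group of permutations of $\Lambda$, then
\[
\Bigl|T-\frac{\ln n}{2(\lambda_2-\lambda_1)}\Bigr|\leq\frac{5\ln\Theta}{\lambda_2-\lambda_1}.
\]
In particular, cutoff holds at time $\ln(n)/(2(\lambda_2-\lambda_1))$ as soon as $\Theta=n^{o(1)}$.
\end{theo}

On lattices this covers the whole disordered phase.

\begin{cor}\label{tori}
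Let $\Lambda=(\ZZ/N\ZZ)^p$, with coupling $J$ between nearest neighbors. Let $J_c$ be the critical coupling of the ground state of the transverse field Ising model on $\ZZ^p$. For every $J<J_c$ and $\varepsilon\in(0,1)$, as $N\to\infty$, the gap stays bounded below and
\[
\inf\{t\geq0:d(t)\leq\varepsilon\}=\frac{\ln n}{2(\lambda_2-\lambda_1)}+\cO(1).
\]
\end{cor}

We do not treat the critical point, nor strong interactions other than \eqref{ferro}.

\medskip
Let us compare with earlier work. General criteria for exponential convergence to quasi-stationarity were given by Champagnat and Villemonais \cite{CV}. Diaconis, Houston-Edwards and Saloff-Coste \cite{DHS} obtain precise bounds for walks in domains, with constants depending on the dimension. Tanzi and Tenaglia \cite{TT} study high-dimensional products with a hole of vanishing measure. For imaginary time evolution, the spectral argument gives a time of order $n/\gamma$, see Hartung and Jansen \cite{HJ}. We know of no earlier cutoff theorem for interacting spins conditioned to survive a killing rate of order $n$.

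Without killing, the closest results are those of Lubetzky and Sly \cite{LS1,LS2,LS3} on Glauber dynamics, and our definition of $T$ is modeled on theirs. Caddeo and Lubetzky \cite{CL} treat general starting points for the noisy voter model. Entropic criteria for cutoff are due to Salez \cite{Sa} and to Pedrotti and Salez \cite{PS}. All these works concern a linear Markov evolution. Here the conditioning is nonlinear and the conditioning event is exponentially unlikely.

Several tools below are borrowed. Expanding the logarithm of a ground state goes back to Kirkwood and Thomas \cite{KT}, and its nilpotent form is used by Yarotsky \cite{Ya}. For stability of the gap under weak non-self-adjoint perturbations, see De Roeck and Sch\"utz \cite{DS}. The recursion in Lemma \ref{tvlem} is the classical one for polymer gases \cite{GK}. Theorem \ref{main} rests on the correlation inequality of Ding, Song and Sun \cite{DSS}, whose use for ergodic dynamics appears there and in \cite{BD}. We combine it with Newman's comparison with linear functions \cite{Ne}. This gives an entropy bound similar to that of Evans, Kenyon, Peres and Schulman \cite{EKPS} on trees. Lemma \ref{deplete} is in the spirit of Aizenman, Barsky and Fern\'andez \cite{ABF}.

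\medskip
Section \ref{proofs} proves the four theorems in order. Section \ref{examples} treats examples, including Corollary \ref{tori} and \eqref{coins}.

\section{Proofs}\label{proofs}

Both pairs of theorems follow the same plan. We show that the distance to quasi-stationarity is governed by the Euclidean norm of the vector of one-site biases, and that this norm decays exponentially. For the lower bounds we use the following consequence of Chebyshev's inequality. If a function has variance at most $a$ under $\mu$ and under $\mu'$, and its two means differ by at least $b$, then
\begin{equation}\label{cheb}
\|\mu-\mu'\|_\tv\geq1-8a/b^2 .
\end{equation}

\subsection{Proof of Theorem \ref{weak}}

In this subsection and the next, $C$ denotes constants depending only on $k$, and $\delta_0$ is decreased as needed. The starting point $x$ is fixed and omitted from the notation. The symbol $\partial^+$ is the upper right derivative in time.

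Let $\cA$ be the commutative real algebra generated by $(z_v)_{v\in\Lambda}$ with the relations $z_v^2=0$. Its elements are written $F=\sum_{A\subset\Lambda}F_Az_A$, where $z_A:=\prod_{v\in A}z_v$. Similarly $\sigma_A:=\prod_{v\in A}\sigma_v$. To a signed measure $m$ associate $F(m):=\sum_Am[\sigma_A]z_A$. If $m$ has mass $1$, the finite series $K:=\ln F(m)$ has no constant term, and its coefficients $K_A$ are the joint cumulants of the spins. Let $K_t$ and $K_\infty$ correspond to $\mu_t$ and $\nu$. Note that $K_0=\sum_vx_vz_v$.

For $\rho\in\{2,4,8\}$ define
\[
\|F\|:=\sum_A|F_A|\rho^{|A|},\qquad\|F\|_w:=\sum_{A\ni w}|F_A|\rho^{|A|},\qquad\|F\|_w^*:=\sum_{A\ni w}|A|\,|F_A|\rho^{|A|}.
\]
The first is an algebra norm. Let $N_w$ be the projection on the monomials containing $z_w$, and $N:=\sum_wN_w$. These maps are derivations of $\cA$. Let $F^B$ be the part of $F$ made of the monomials $z_A$ with $A\cap B\neq\emptyset$. Then
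\begin{equation}\label{count}
\|F^B\|\leq\sum_{v\in B}\|F\|_v,\qquad\sum_B\delta_B\|F^B\|_w\leq\delta\|F\|_w^*,\qquad\sum_w\|F^B\|_w\leq\sum_{v\in B}\|F\|^*_v .
\end{equation}

We first write the evolution of the cumulants. We have $L_0\sigma_A=-2|A|\sigma_A$ and
\[
U_B\sigma_A=\sum_{I\subset B}u_B(A\cap B,I)\,\sigma_{(A\setminus B)\cup I},\qquad|u_B|\leq\delta_B .
\]
So $F:=F(Q_t(x,\cdot))$ solves $\partial_tF=-2NF+\sum_B\widehat U_BF$. The operator $\widehat U_B$ acts only on the variables of $B$ and has norm at most $(1+\rho)^k\delta_B$. In particular it commutes with multiplication by $e^{K-K^B}$, and with $N_w$ for $w\notin B$. Taking logarithms gives, up to a constant term,
\begin{equation}\label{ode}
\partial_tK_t=-2NK_t+\sum_B\Phi_B(K_t^B),\qquad\Phi_B(H):=e^{-H}\widehat U_Be^H .
\end{equation}
The element $K_\infty$ is a stationary solution. For $w\notin B$,
\begin{equation}\label{deriv}
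N_w\Phi_B(H)=\Psi_B(H)N_wH,\qquad\Psi_B(H)F:=-F\Phi_B(H)+e^{-H}\widehat U_B(e^HF).
\end{equation}
On the ball $\|H\|\leq20k$, the maps $\Phi_B$ and $\Psi_B$ and their first two derivatives are bounded by $C\delta_B$.

\begin{lem}\label{apriori}
For $\rho=8$ and all $t\geq0$, $w\in\Lambda$, we have $\|K_t\|_w\leq8e^{-t}+C\delta$ and $\|K_\infty\|_w\leq C\delta$.
\end{lem}

\begin{proof}
Initially $\|K_0\|_w=8$. As long as $\max_w\|K_t\|_w\leq9$, relations \eqref{count}--\eqref{deriv} give
\[
\partial^+\|K_t\|_w\leq-2\|K_t\|_w^*+C\sum_{B\ni w}\delta_B+C\sum_{B\not\ni w}\delta_B\|K_t^B\|_w\leq-\|K_t\|_w+C\delta .
\]
Hence the level $9$ is never reached, and the first bound follows. The second is its limit as $t\to\infty$.
\end{proof}

Take now $\rho\in\{2,4\}$. Since $|A|\rho^{|A|}\leq8^{|A|}$, we have $\|K_\infty\|^*_w\leq C\delta$. The difference $E_t:=K_t-K_\infty$ solves $\partial_tE=-2NE+R(E)$, where $R(E)$ is the non-constant part of
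\[
\sum_B\bigl(\Phi_B(K_\infty^B+E^B)-\Phi_B(K_\infty^B)\bigr).
\]
Write $e_w:=\|E\|_w$. Along the flow, $\max_we_w\leq10$.

\begin{lem}\label{Rlem}
There is a non-negative matrix $P$, with row and column sums at most $C\delta$, such that whenever $\max_we_w\leq10$,
\[
\|R(E)\|_w\leq C\delta\|E\|_w^*+(Pe)_w,\qquad\rho\,|R(E)_{\{w\}}|\leq C\delta e_w+(Pe)_w .
\]
The differential $R'$ of $R$ at $0$ satisfies the same bounds, and
\begin{equation}\label{quad}
\|R(E)-R'E\|_w\leq C\max_ve_v\,\bigl(\delta\|E\|^*_w+(Pe)_w\bigr).
\end{equation}
\end{lem}

\begin{proof}
Consider the contribution of $B$ to $\|R(E)\|_w$. It is at most $C\delta_B\|E^B\|$ if $w\in B$. By \eqref{deriv}, it is at most $C\delta_B(\|E^B\|_w+\|K^B_\infty\|_w\|E^B\|)$ if $w\notin B$. With \eqref{count}, this gives the first bound for
\[
P(w,v):=C\sum_{B\ni v}\delta_B\bigl(\mathbf 1_{w\in B}+\|K_\infty^B\|_w\bigr).
\]
The row and column sums are at most $C\delta$, by the second and third inequalities of \eqref{count} respectively.

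The coefficient of $z_w$ in $\Phi_B(H)$ is unchanged if the variables outside $B\cup\{w\}$ are set to $0$ in $H$. So only sets with $|A|\leq k+1$ matter for this coefficient, and $\|E\|_w^*$ may be replaced by $(k+1)e_w$. This is the second bound.

Both bounds pass to $R'E=\lim_{\theta\to0}R(\theta E)/\theta$. Finally, expand $\Phi_B$ and $\Psi_B$ one order further in Taylor's formula. Each of the contributions above gains a factor $C\|E^B\|\leq C\max_ve_v$, which is \eqref{quad}.
\end{proof}

The coefficients of degree one of $E_t$ form the vector $D_t$. Let $Y_t$ be the part of $E_t$ of degree at least two. Set $\alpha:=\rho D$ and $\beta_w:=\|Y\|_w$, so that $e_w=|\alpha_w|+\beta_w$. The next lemma is the main point: the higher cumulants never overtake the means.

\begin{lem}\label{cone}
For $\rho\in\{2,4\}$ and all $t\geq0$,
\[
|\beta_t|\leq|\alpha_t|,\qquad\bigl|\partial_t\ln|D_t|+2\bigr|\leq C\delta,\qquad\max_w\|E_t\|_w\leq Ce^{-t}.
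\]
\end{lem}

\begin{proof}
By the Schur test, $P$ has Euclidean operator norm at most $C\delta$. Since $\|Y\|_w^*\geq2\beta_w$, Lemma \ref{Rlem} yields
\begin{equation}\label{ab}
|\partial_t\alpha+2\alpha|\leq C\delta(|\alpha|+|\beta|),\qquad\partial^+|\beta|\leq-(4-C\delta)|\beta|+C\delta|\alpha| .
\end{equation}
At time $0$, Lemma \ref{apriori} gives $|D_0-x|\leq C\delta\sqrt n$ and $|\beta_0|\leq C\delta\sqrt n$. As long as $r:=|\beta|/|\alpha|\leq1$, the vector $\alpha$ does not vanish and $\partial^+r\leq-r+C\delta$. So $r$ stays below $1$, and the second claim follows from \eqref{ab}. For the third, use $\partial^+e_w\leq-(2-C\delta)e_w+(Pe)_w$ and the bound on the row sums of $P$.
\end{proof}

It remains to pass from cumulants to total variation.

\begin{lem}\label{tvlem}
Let $\mu,\mu'$ be probability measures on $S$ whose cumulants $K,K'$ satisfy
\[
\sum_{A\ni v}|K_A|4^{|A|}\leq\frac14,\qquad\sum_{A\ni v}|K'_A|4^{|A|}\leq\frac14\qquad(v\in\Lambda).
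\]
Put $e_v:=\sum_{A\ni v}|K_A-K'_A|2^{|A|}$. Then $\|\mu-\mu'\|_\tv\leq|e|$.
\end{lem}

\begin{proof}
For $I\subset\Lambda$, the function $p_I:=\sum_{A\subset I}\mu[\sigma_A]\sigma_A$ is the density of the marginal of $\mu$ on $I$ with respect to the uniform law. For $v\in I$, let $q(v,I):=p_I/p_{I\setminus\{v\}}$. The relation between moments and cumulants gives
\[
q(v,I)=1+\sum_{A:\,v\in A\subset I}K_A\sigma_A\frac{p_{I\setminus A}}{p_{I\setminus\{v\}}}.
\]
The last ratio is a product of factors $1/q(w,I_w)$ over $w\in A\setminus\{v\}$, with $|I_w|<|I|$. By induction on $|I|$, all the densities are positive and $q\in[1/2,3/2]$. The same holds for the ratios $q'$ of $\mu'$.

Let $r_v:=\max_I\|q(v,I)-q'(v,I)\|_\infty$. Subtracting the two recursions,
\[
r_v\leq\frac{e_v}2+\sum_wr_w\sum_{A\ni v,w}|K'_A|2^{|A|}.
\]
The matrix on the right is symmetric with row sums at most $1/4$, so $|r|\leq|e|$.

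Now $q(v,I)/2$ is the conditional law of $\sigma_v$ given the other spins in $I$. Use the chain rule for relative entropy, and bound each conditional entropy by the chi-square distance. This gives $\mathrm{Ent}(\mu|\mu')\leq2|r|^2$. Pinsker's inequality concludes.
\end{proof}

We can now finish. By Lemma \ref{cone}, $|D_{T_x+s}|\leq e^{-s}$, and $|D_{T_x-s}|\geq e^s$ for $0<s\leq T_x$. The estimate on $T_x$ follows from the same lemma and $|D_0-x|\leq C\delta\sqrt n$.

For $t\geq5$, Lemma \ref{apriori} allows us to apply Lemma \ref{tvlem} to $\mu_t$ and $\nu$. With Lemma \ref{cone} we get $d_x(t)\leq4|D_t|$. This proves the upper bound, which is trivial when $T_x+s<5$.

By Lemma \ref{apriori}, the covariance matrices of the spins under $\mu_t$ and $\nu$ have norm at most $2$. Applying \eqref{cheb} to $\sum_vD_t(v)\sigma_v$ gives $d_x(t)\geq1-16/|D_t|^2$, which proves the lower bound. \qed

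\subsection{Proof of Theorem \ref{weakloc}}

Take $\rho=2$ and give $Y$ the norm $|\beta|$. Write the linearized equation $\partial_tE=(-2N+R')E$ in blocks:
\[
\partial_t\alpha=\cL_{11}\alpha+\cL_{12}Y,\qquad\partial_tY=\cL_{21}\alpha+\cL_{22}Y .
\]
By Lemma \ref{Rlem}, the operators $\cL_{11}+2$, $\cL_{12}$ and $\cL_{21}$ have norm at most $C\delta$. As in \eqref{ab}, $\|e^{s\cL_{22}}\|\leq e^{-3s}$.

The map $m\mapsto\ln F(m)$ is a chart on the signed measures of mass $1$. The conditioned flow is the flow induced by $Q_t$ on lines of measures. Hence the eigenvalues of its linearization at $\nu$ are the numbers $\lambda_1-\lambda_j$, $j\geq2$.

To decouple the blocks, we look for a linear map $W$ from the space of the $Y$'s to $\RR^\Lambda$ such that
\[
W=\int_0^\infty e^{s\Gamma}\cL_{12}e^{s\cL_{22}}\,ds,\qquad\Gamma:=-\cL_{11}-W\cL_{21}.
\]
On the ball $\|W\|\leq1$ we have $\|\Gamma-2\|\leq C\delta$, and the right-hand side is a contraction in $W$. There is thus a unique solution, and $\|W\|\leq C\delta$. It satisfies $\Gamma W+W\cL_{22}=-\cL_{12}$. With $\zeta:=\alpha+WY$, the linearized system becomes
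\[
\partial_t\zeta=-\Gamma\zeta,\qquad\partial_tY=\cL_{21}\zeta+(\cL_{22}-\cL_{21}W)Y .
\]
The eigenvalues of the second diagonal block have real parts at most $-3+C\delta$. So $\gamma$ is the smallest real part of an eigenvalue of $\Gamma$, and $|\gamma-2|\leq C\delta$.

The blocks commute with translations. By uniqueness, so do $W$ and $\Gamma$. Thus $\Gamma$ is diagonal in the orthogonal basis of characters, and $\|e^{-t\Gamma}\|=e^{-\gamma t}$.

Return to the nonlinear flow. For $\rho=2$, the quantity $\|E\|^*_w$ is at most the value of $\|E\|_w$ for $\rho=4$. So \eqref{quad} and Lemma \ref{cone} give
\[
|\partial_t\zeta+\Gamma\zeta|\leq C\delta e^{-t}|D_t|\leq C\delta\sqrt n\,e^{-(3-C\delta)t}.
\]
Since $|\zeta_0-2x|\leq C\delta\sqrt n$, Duhamel's formula shows that
\[
|\zeta_t-2e^{-t\Gamma}x|\leq C\delta\sqrt n\,e^{-\gamma t}.
\]
Moreover $|\zeta_t-2D_t|\leq C\delta|D_t|$ by Lemma \ref{cone}. It follows that $|D_t|\leq C\sqrt ne^{-\gamma t}$ for every $x$.

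Conversely, let $\xi$ be a character whose eigenvalue has real part $\gamma$. One of the choices $x=\mathrm{sign}(\Re\xi)$, $x=\mathrm{sign}(\Im\xi)$ gives $|\sum_vx_v\xi_v|\geq n/2$. For this $x$ we have $|e^{-t\Gamma}x|\geq\frac12\sqrt ne^{-\gamma t}$, hence $|D_t|\geq\frac14\sqrt ne^{-\gamma t}$. The two bounds locate $\max_xT_x$. \qed

\subsection{Proof of Theorem \ref{main}}

We use the following facts on finite Ising models with pair couplings $J_e\geq0$. Let $c(y,z)$ be the two-point function in zero field.

\begin{itemize}
\item \emph{FKG} (see \cite{FV}). For arbitrary external fields, increasing functions are positively correlated, and their means increase with the fields.
\item \emph{Griffiths} (see \cite{FV}). For non-negative fields, means of products of spins are non-negative and increase with the couplings.
\item \emph{Ding--Song--Sun} \cite[Corollary 1.3]{DSS}. For arbitrary fields in $[-\infty,\infty]$, we have $\Cov(\sigma_y,\sigma_z)\leq c(y,z)$. Infinite fields amount to conditioning on some spins.
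\item \emph{Lebowitz} \cite{Le}. In zero field, $\Cov(\sigma_v\sigma_w,\sigma_y\sigma_z)\leq c(v,y)c(w,z)+c(v,z)c(w,y)$.
\item \emph{Simon--Lieb} \cite{Si,Li}, in the edge form of \cite{DT}. If $v\in I$, $w\notin I$ and $c_I$ is the two-point function of the model restricted to $I$, then
\[
c(v,w)\leq\sum_{y\in I,\,z\notin I}c_I(v,y)\tanh(J_{yz})\,c(z,w).
\]
\end{itemize}

For a bounded interval $[a,b]$, run the chain of generator $L_0$ from $\eta$ at time $a$. Let $\PP_{[a,b]}$ be its law reweighted by $\exp(-\int_a^bV(X_s)\,ds)$ and normalized. By the Perron--Frobenius theorem, these laws converge as $a\to-\infty$ or $b\to\infty$.

Given $X_0=x$, the law of $X_t$ is $\mu^x_t$ under $\PP_{[0,t]}$ and $\wi\mu_t^x$ under $\PP_{[0,\infty)}$. The law of $X_0$ under $\PP_{(-\infty,0]}$ is $\nu$. Finally, $\PP_\RR$ is the stationary Doob chain.

We have $e^{hL_0}(x,y)=\prod_v(1+e^{-2h}x_vy_v)/2$. By the Lie product formula, the finite-dimensional marginals of $\PP_{[a,b]}$ are therefore limits, as $h\to0$, of those of zero-field Ising ferromagnets on $\Lambda\times(h\ZZ\cap[a,b])$. The couplings are $hJ_{uv}$ in space and $\artanh(e^{-2h})$ in time. So the FKG, Griffiths and Ding--Song--Sun inequalities hold for the variables $X_s(v)$.

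Define the symmetric matrices $G_s(u,v):=\EE_\RR[X_0(u)X_s(v)]$, for $s\geq0$. For any time interval, and any conditioning or external fields at finitely many space-time points, these three inequalities give
\begin{equation}\label{dom}
0\leq\Cov(X_t(u),X_{t+s}(v))\leq G_s(u,v).
\end{equation}
Put $\chi:=2/\gamma$, $\kappa:=9(1+\Delta)$ and $a_t(v):=\artanh m_t(v)$. Note that $\Theta=\chi\kappa$.

\begin{lem}\label{basic}
We have $\|G_s\|\leq\chi e^{-\gamma s}$ and $\chi\geq1$. For $t\geq1$, we have $a_t(v)\leq\kappa\,m_t(v)$.
\end{lem}

\begin{proof}
For $b\in\RR^\Lambda$, the function $f:=\sum_vb_v\sigma_v$ is centered under $\pi$, by symmetry. Its Dirichlet form for the Doob chain is
\[
2\sum_vb_v^2\sum_x\eta(x)\varphi(x)\varphi(x^v)\leq2|b|^2,
\]
by the Cauchy--Schwarz inequality. So $\pi[f^2]\leq\chi|b|^2$, and the spectral theorem gives the bound on $G_s$. Since $G_0(v,v)=1$, we get $\chi\geq1$.

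Let $r:=1/(1+\Delta)$. Under $\PP_{[0,t]}$, condition on everything except the trajectory of the spin $v$ on $(t-r,t]$. This trajectory is a free flip chain, reweighted by a factor whose extreme values have ratio at most $e^{2\Delta r}\leq e^2$. Thus
\[
\mu_t^+(\sigma_v=-1)\geq e^{-2}(1-e^{-2r})/2\geq r/18 .
\]
So $1-m_t(v)\geq1/\kappa$, and we conclude with $\artanh m\leq m/(1-m)$.
\end{proof}

The next lemma replaces all information on $\varphi$. It says that the effect of the starting point on the law at time $t$ is dominated by that of an external field $2a_t$. For $t>0$, let
\[
g^x:=\ln\frac{Q_t(+,\cdot)}{Q_t(x,\cdot)},\qquad\ell:=2\sum_va_t(v)\sigma_v .
\]

\begin{lem}\label{lip}
For every $x\in S$, the function $\ell-g^x$ is non-decreasing on $S$.
\end{lem}

\begin{proof}
Fix $v$ and the values of the other spins at time $t$. Let $\nabla$ denote the value at $\sigma_v=1$ minus the value at $\sigma_v=-1$. By FKG, the conditional log-odds $\nabla\ln Q_t(x,\cdot)$ increases with $x$. Hence $\nabla g^x\leq\nabla g^-$, and it suffices to treat $x=-$.

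Merge all the spins at time $0$ into one spin $\omega$. The result is again a limit of zero-field ferromagnets, and the mean of $\omega X_t(v)$ is $m_t(v)$. Given the other spins at time $t$, the law of $(\omega,y):=(\omega,X_t(v))$ is proportional to
\[
\exp(j\omega y+b_1\omega+b_2y),\qquad4j=\nabla g^-,
\]
for some $b_1,b_2\in\RR$. Add the fields $-b_1$ and $-b_2$ on these two spins. Their covariance becomes $\tanh j$, and the Ding--Song--Sun inequality gives $\tanh j\leq m_t(v)$. Thus $\nabla g^-\leq4a_t(v)=\nabla\ell$.
\end{proof}

Let $\wi m_t(v):=\wi\mu_t^+[\sigma_v]$. By Griffiths' inequality, $\wi m_t\geq m_t\geq0$ coordinatewise.

\begin{lem}\label{prop}
For $t>0$ and $s\geq0$, we have coordinatewise $m_{t+s}\leq G_sa_t$ and $\wi m_t\leq G_0a_t$.
\end{lem}

\begin{proof}
Let $b\in[t+s,\infty]$ and let $\PP^\pm$ be $\PP_{[0,b]}$ conditioned on $X_0=\pm$. For $\theta\in[0,1]$, let $\PP^\theta$ be the probability proportional to $e^{\theta\ell(X_t)}\PP^-$. On the trajectories from time $t$ on, the density of $\PP^+$ with respect to $\PP^1$ is proportional to $\exp((g^--\ell)(X_t))$. This is non-increasing by Lemma \ref{lip}.

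Put $Z:=X_{t+s}(v)$. FKG under $\PP^1$ gives $\EE^+[Z]\leq\EE^1[Z]$. By symmetry and \eqref{dom},
\[
2\EE^+[Z]=\EE^+[Z]-\EE^-[Z]\leq\int_0^1\Cov_{\PP^\theta}(Z,\ell(X_t))\,d\theta\leq2(G_sa_t)(v).
\]
Take $b=t+s$ for the first claim, and $s=0$, $b=\infty$ for the second.
\end{proof}

\begin{lem}\label{two}
For $t\geq1$, both $d(t)$ and $\wi d(t)$ lie between $1-8\chi/|m_t|^2$ and $2\Theta|m_t|$.
\end{lem}

\begin{proof}
The function $g^x$ is the log-likelihood ratio of $\mu_t^+$ to $\mu_t^x$, up to a constant. By FKG, $\mu_t^+$ dominates $\mu^x_t$, which dominates $\mu_t^-$. Pinsker's inequality and Lemma \ref{lip} give
\[
4\|\mu_t^+-\mu_t^x\|_\tv^2\leq\mu_t^+[g^x]-\mu_t^x[g^x]\leq\mu_t^+[\ell]-\mu_t^x[\ell]\leq4\,a_t\cdot m_t .
\]
Since $\nu$ is a mixture of the laws $\mu_t^x$, we obtain $d(t)\leq2\sqrt{a_t\cdot m_t}$.

The law $\wi\mu_t^x$ is proportional to $\varphi\,Q_t(x,\cdot)$, so the likelihood ratios of the Doob chain are the same up to constants. The same argument gives $\wi d(t)\leq2\sqrt{a_t\cdot\wi m_t}$. By Lemmas \ref{basic} and \ref{prop}, both bounds are at most $2\sqrt\chi\,\kappa|m_t|\leq2\Theta|m_t|$.

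The function $\sum_vm_t(v)\sigma_v$ is centered under $\nu$ and $\pi$. Its mean is at least $|m_t|^2$ under $\mu_t^+$ and $\wi\mu_t^+$. By \eqref{dom}, its variance is at most $\chi|m_t|^2$ under all four laws. Now apply \eqref{cheb}.
\end{proof}

Lemmas \ref{basic} and \ref{prop} show that
\begin{equation}\label{decay}
|m_{t+s}|\leq\Theta e^{-\gamma s}|m_t|\qquad(t\geq1,\ s\geq0).
\end{equation}
Recall that $\Theta\geq9\chi\geq9$. With Lemma \ref{two}, we get $d(T+s)\leq2\Theta^2e^{-\gamma s}\leq\Theta^3e^{-\gamma s}$.

If $0<s\leq T-1$, then $|m_T|=1$, so \eqref{decay} gives $|m_{T-s}|\geq e^{\gamma s}/\Theta$. Hence $1-d(T-s)\leq\Theta^3e^{-2\gamma s}$, a bound which is trivial for $s=0$. For $T-1<s\leq T$, use $d(T-s)\geq d(1)$. This costs a factor $e^{2\gamma}\leq e^4\leq\Theta^2$. The same arguments apply to $\wi d$.

Finally, Griffiths' inequality gives $m_t(v)\geq e^{-2t}$, so $T\geq\frac14\ln n$. The upper bound on $T$ follows from \eqref{decay} with $t=1$, since $|m_1|\leq\sqrt n$ and $\gamma\leq2\leq\ln\Theta$. \qed

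\subsection{Proof of Theorem \ref{loc}}

Only a lower bound on $T$ is missing. By transitivity, $m_t(v)$ does not depend on $v$. Neither does $u_t:=\sum_wG_t(v,w)$, which is an eigenvalue of $G_t$. So $u_t\leq\chi e^{-\gamma t}$.

\begin{lem}\label{ulow}
For all $t\geq0$, $u_t\geq e^{-\gamma t}$.
\end{lem}

\begin{proof}
Apply the Simon--Lieb inequality to the set of points of time at most $t$. In the limit it gives $G_{t+s}\leq G_tG_s$ entrywise, so $u_{jt}\leq u_t^j$ for $j\geq1$.

Let $f$ be an eigenfunction of the Doob generator for the eigenvalue $-\gamma$, with $\pi[f^2]=1$. Let $M:=\sum_v\sigma_v$, and choose $b$ so large that $bM\pm f$ are both increasing. By FKG under $\PP_\RR$, the covariances of $(bM\pm f)(X_0)$ with $(bM\mp f)(X_{jt})$ are non-negative. Adding them gives $b^2n\,u_{jt}\geq e^{-\gamma jt}$. Take $j$-th roots and let $j\to\infty$.
\end{proof}

The number $u_t$ is the linear response at time $t$ to a uniform field at time $0$. We show that the response stays nearly linear for fields whose size does not depend on $n$.

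\begin{lem}\label{deplete}
In a finite Ising ferromagnet, put a field $b\geq0$ on the sites of a set $B$ and no field elsewhere. Let $\Sigma(y):=\sum_{w\in B}c(y,w)$ and $\tau_{yz}:=\tanh J_{yz}$. For every site $v$,
\[
\frac{d}{db}\langle\sigma_v\rangle_b\geq\Sigma(v)-b\,\Sigma(v)^2-b\sum_{(y,z)}\tau_{yz}(1-\tau_{yz})\,c(v,y)\,\Sigma(z)\bigl(\Sigma(y)+\Sigma(z)\bigr),
\]
where the sum is over ordered pairs of neighbors.
\end{lem}

\begin{proof}
We use the random-cluster representation with a ghost vertex, see \cite{Gr}. Let $\mathcal C$ be the set of sites connected to the ghost. Integrating the Ding--Song--Sun inequality in $b$ gives
\[
\PP(y\in\mathcal C)=\langle\sigma_y\rangle_b\leq b\,\Sigma(y).
\]
Let $\mathcal F$ be the set of edges of the original graph with exactly one endpoint in $\mathcal C$. Let $c^{\mathcal F}$ be the zero-field two-point function when these edges are deleted. By the FKG inequality for the random-cluster measure, and then conditioning on $\mathcal C$,
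\begin{align*}
\Cov_b(\sigma_v,\sigma_w)&\geq\PP(v\leftrightarrow w,\ v\notin\mathcal C)=\EE[c^{\mathcal F}(v,w)\mathbf 1_{v\notin\mathcal C}]\\
&\geq\EE[c^{\mathcal F}(v,w)]-b\,\Sigma(v)\,c(v,w).
\end{align*}
Put the edges of $\mathcal F$ back one at a time. Adding $\{y,z\}$ increases the two-point function of $v$ and $w$ by
\[
\frac{\tau_{yz}\Cov(\sigma_v\sigma_w,\sigma_y\sigma_z)}{1+\tau_{yz}\langle\sigma_y\sigma_z\rangle},
\]
computed before the addition. The inequalities of Lebowitz and Griffiths then give
\[
c(v,w)-c^{\mathcal F}(v,w)\leq\sum_{(y,z):\,\{y,z\}\in\mathcal F}\tau_{yz}\,c(v,y)\,c(z,w).
\]
If $\{y,z\}\in\mathcal F$, this edge is closed and one of its endpoints is joined to the ghost without it. Given the other edges, it is closed with probability at most $1-\tau_{yz}$. So
\[
\PP(\{y,z\}\in\mathcal F)\leq(1-\tau_{yz})\,b\,(\Sigma(y)+\Sigma(z)).
\]
Combine these bounds and sum over $w\in B$.
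\end{proof}

Apply the lemma to the discretization of $\PP_{[-R,R]}$, with $B$ the slice of time $0$ and the site $(v,t)$. For each space-time point $y$,
\[
\sum_z\tau_{yz}(1-\tau_{yz})\leq h(\Delta+4).
\]
Indeed, $\tau\leq hJ_{uv}$ on the spatial edges and $1-\tau\leq2h$ on the two temporal ones. Integrate in $b$ and let $h\to0$. The two-point functions converge uniformly and their limits are bounded by $G$. The sum in the lemma is thus asymptotically at most
\[
2(\Delta+4)\int_\RR u_{|t-s|}\,u_{|s|}^2\,ds\leq2(\Delta+4)\chi^4e^{-\gamma t}.
\]
Also $u_t^2\leq\chi^4e^{-\gamma t}$, and $2\Delta+9\leq\kappa$.

Now let $R\to\infty$. Let $M_t(b)$ be the mean of $X_t(v)$ under $\PP_\RR$ with the field $b$ at time $0$. With Lemma \ref{ulow}, we have proved
\[
M_t(b)\geq\Bigl(b-\frac{b^2}{2}\kappa\chi^4\Bigr)e^{-\gamma t}.
\]
On the other hand, FKG and Lemmas \ref{basic} and \ref{prop} give $M_t(b)\leq\wi m_t(v)\leq\chi\kappa\,m_t(v)$ for $t\geq1$. Choosing $b=1/(\kappa\chi^4)$,
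\[
m_t(v)\geq\frac{e^{-\gamma t}}{2\kappa^2\chi^5}\geq\Theta^{-5}e^{-\gamma t}.
\]
Since $|m_T|\leq1$, we conclude that $\gamma T\geq\frac12\ln n-5\ln\Theta$. \qed

\section{Examples}\label{examples}

\subsection{Tori below the critical point}

We prove Corollary \ref{tori}. By Theorems \ref{main} and \ref{loc}, it suffices to bound $\gamma$ from below uniformly in $N$. Bj\"ornberg and Grimmett \cite[Theorem 1.1]{BG} proved that for $J<J_c$, the two-point function of the space-time Ising model on $\ZZ^p\times\RR$ decays exponentially in space and time. Their parameter $\rho$ is our $2J$. By Griffiths' inequality, the same bound holds in every box with free boundary conditions.

Fix $r$ and let $N>2r+2$. Apply the Simon--Lieb inequality to the space-time box of radius $r$ around the origin. Let $h\to0$, and then let the time interval grow to $\RR$. The total weight $\sum c_I(0,y)\tanh J_{yz}$ of the boundary edges is asymptotically at most $Cr^pe^{-cr}$. This is below $1/2$ for $r$ large.

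Sum over the endpoint in space and integrate in time, bounding the correlations by $1$ inside the box. The finite quantity $\mathcal X:=\int_\RR u_{|s|}\,ds$ satisfies
\[
\mathcal X\leq(2r+1)^{p+1}+\mathcal X/2 .
\]
Lemma \ref{ulow} gives $\mathcal X\geq2/\gamma$. Therefore $\gamma\geq(2r+1)^{-p-1}$, which proves the corollary.

\subsection{Coins on a circle}\label{circle}

For $p=1$ we have $J_c=1$, and the spectrum is known from the Jordan--Wigner transformation \cite{Pf}. Let $\epsilon(\theta):=|1-Je^{i\theta}|$. For $J<1$ and $n$ large,
\[
\lambda_1=n(1+J)-\sum_{j=1}^n\epsilon\Bigl(\frac{(2j-1)\pi}{n}\Bigr),\qquad
\lambda_2=n(1+J)-\sum_{j=1}^n\epsilon\Bigl(\frac{2j\pi}{n}\Bigr)+2(1-J).
\]
Since $\epsilon$ is analytic and periodic, the two sums differ by $\cO(e^{-cn})$. So $\gamma=2(1-J)+\cO(e^{-cn})$, and Theorems \ref{main} and \ref{loc} give \eqref{coins}.

The amplitude is indeed exponential. The mean of $\epsilon$ exceeds $1$, so $\nu[V]=\lambda_1\leq\eta[V]-cn$ for large $n$. As $0\leq V\leq2Jn$, the event $\{V\leq\eta[V]-cn/2\}$ has $\nu$-probability bounded below. Its $\eta$-probability is exponentially small, by the bounded differences inequality. Since $d\nu/d\eta$ is proportional to $\varphi$, we get $\max\varphi/\min\varphi\geq e^{c'n}$ for large $n$.

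\subsection{A non-reversible example}

On $\Lambda=\ZZ/n\ZZ$, let the spin $v$ flip at rate $1+\epsilon\mathbf 1_{x_v\neq x_{v+1}}$. This is a directed voter model with noise. Kill it at rate $\epsilon$ times the number of occurrences of a given word of length three. The result is a $(3,7\epsilon)$-perturbation which commutes with translations.

For $\epsilon$ below an absolute constant, Theorem \ref{weak} gives cutoff with a bounded window from each of the $2^n$ starting points. Theorem \ref{weakloc} places the latest of these transitions at time $\ln(n)/(2(\Re\lambda_2-\lambda_1))+\cO(1)$.

\end{document}
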